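\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage{natbib}
\usepackage[margin=1in]{geometry}

\title{The link between prediction and estimation\\ in the unknown variance case}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\KL}{\operatorname{KL}}
\newcommand{\post}[1]{\langle #1\rangle}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}{Lemma}

\begin{document}
\maketitle

\section{Introduction}\label{sec:intro}

When the variance is known, predicting a normal vector amounts to estimating its mean.
Let $x_1,\dots,x_n$ and $y$ be independent $N_d(\mu,\sigma^2I_d)$ vectors, and let $\hat p_\pi$ be the Bayesian predictive density of $y$ for a prior $\pi$. Its Kullback--Leibler risk satisfies
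\begin{equation}\label{eq:known}
R_{KL}(\mu,\hat p_\pi)=\frac12\int_n^{n+1}E\bigl(\|\hat\mu_l-\mu\|^2/\sigma^2\bigr)\,dl,
\end{equation}
where $\hat\mu_l$ is the posterior mean given one $N_d(\mu,\sigma^2I_d/l)$ vector.
This link was found by \citet{glx} and \citet{bgx}, who used it to carry minimaxity and admissibility results from one problem to the other. In information theory it appears as the relation between mutual information and minimum mean squared error \citep{gsv} and its mismatched version \citep{verdu}.

In practice the variance is rarely known. The best equivariant predictive density $\hat p_R$ is then a Student density, and it is minimax \citep{liang}. \citet{kato} improved on it for $d\ge3$, and \citet{bm} did so for $d=1,2$ when $n=2$. Both papers had to work by direct computation, because no analogue of \eqref{eq:known} was available. \citet{ms} obtained one for the reversed divergence, under which Bayes rules are plug-in densities. For the Kullback--Leibler risk, \citet{bm} conjectured that a link exists, proposed to find it by differentiating with respect to the sample size, and left the problem open.

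The known extensions of \eqref{eq:known}, such as those of \citet{jvw} and \citet{komaki}, cut an observation into infinitely many independent pieces. The normal model with unknown variance does not allow this. Consider two linear models with information matrices $M,M'$ and residual degrees of freedom $k,k'$. \citet{ht} proved that the second is more informative than the first, in the sense of Blackwell, if and only if
\begin{equation}\label{eq:ht}
M'\ge M,\qquad k'-k\ge\operatorname{rank}(M'-M),
\end{equation}
where matrices are compared in the Loewner order. Thus the smallest gain in precision must be accompanied by a whole degree of freedom.

In this paper we establish the link, for every dimension, sample size and regression design, and for all proper priors and a wide class of improper ones. When $d$ is even it reads
\[
R_{KL}=\frac12\int_n^{n+1}E\left\{\frac{\|\hat\mu-\mu\|^2}{\hat\sigma^2}+\frac{\tr\hat V}{\hat\sigma^2}\Bigl(1-\frac{\sigma^2}{\hat\sigma^2}\Bigr)\right\}dl
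+\sum_{j=1}^{d/2}E\Bigl(\frac{\sigma^2}{\hat\sigma^2}-\log\frac{\sigma^2}{\hat\sigma^2}-1\Bigr).
\]
Here $\hat\mu$ and $\hat\sigma^2$ are posterior means and $\hat V$ is the posterior covariance of $\mu$, in experiments indexed by $l$ and $j$ that are specified in Theorem~\ref{th:link}. The proof replaces the heat equation behind \eqref{eq:known} by a wave equation.

The term in $\hat V$ can be negative, and we show that no choice of nonnegative losses reproduces the derivative considered by \citet{bm}. That term vanishes, however, from the Bayes risk. We deduce that Lindley's information is increasing and concave in $M$ for every prior, and that \eqref{eq:known} itself holds for Bayes risks up to an error bound that does not involve $d$. Finally, we determine exactly when one linear model separates every pair of priors at least as well as another: for $k\ge2$, the rank in \eqref{eq:ht} must be replaced by $\tr\{(M'-M)(M'+M)^{-1}\}$. This gives a data processing inequality for fractional sample sizes, and shows that the estimators in the link are optimal under their own prior.

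\section{The risk of a Bayesian predictive density}\label{sec:setup}

For a positive definite matrix $M$ and a real number $k>0$, let $\cE(M,k)$ be the experiment of observing the independent variables
\[
x\sim N_d(\mu,\sigma^2M^{-1}),\qquad s\sim\sigma^2\chi^2_k .
\]
A linear model with $k+d$ observations and a design matrix $A$ of rank $d$ reduces by sufficiency to $\cE(A^\top A,k)$. Put $\theta=(\mu,\sigma^2)$ and $\eta=1/\sigma^2$, and write $\|v\|_H^2=v^\top Hv$ for any symmetric matrix $H$. The density of $(x,s)$ is
\[
p_\theta=c_k|M|^{1/2}s^{k/2-1}f_\theta,\qquad f_\theta=\eta^{(k+d)/2}e^{-q/2},\qquad q=\eta\,(s+\|x-\mu\|_M^2),
\]
with $c_k$ a constant. For a prior $\pi$, let $F=\int f_\theta\,\pi(d\theta)$ and $m_\pi=\int p_\theta\,\pi(d\theta)$. Posterior expectation in $\cE(M,k)$ is denoted by $\post{\cdot}$. Expectation under $p_\theta$ is denoted by $E_\theta$, or by $E_\theta^k$ when $k$ needs to be shown, and $E_\pi=\int E_\theta\,\pi(d\theta)$.

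We observe $\cE(M_0,k_0)$ and predict an independent vector $y\sim N_\nu(B\mu,\sigma^2I_\nu)$, with density $\phi_\theta$. The risk of a predictive density is $R_{KL}(\theta,\hat p)=E\log\{\phi_\theta(y)/\hat p(y\mid x,s)\}$. Set
\[
H=B^\top B,\qquad M_t=M_0+tH,\qquad k_t=k_0+t\nu\qquad(0\le t\le1).
\]
The one-sample model of Section~\ref{sec:intro}, with $n\ge2$, corresponds to $\nu=d$, $H=I_d$, $M_t=lI_d$ and $k_t=(l-1)d$, where $l=n+t$.

Throughout, $\pi$ is a nonzero measure such that, for some $N>0$,
\begin{equation}\label{eq:T}
\int\eta^{(k_0+d)/2}\,(1+\eta+\eta\|\mu\|^2)^{-N}\,\pi(d\theta)<\infty .
\end{equation}
For every $k_0>0$, this holds for all proper priors and for the right invariant prior $\pi_R=d\mu\,d\eta/\eta$, which yields $\hat p_R$. It also holds for the priors of \citet{kato} and \citet{bm}.

Define
\[
D(M,k)=E_\theta\log(p_\theta/m_\pi)=E_\theta\log(f_\theta/F),
\]
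which is finite for $k\ge k_0$ by Lemma~\ref{lem:bounds}. The pooled statistics
\[
x'=M_1^{-1}(M_0x+B^\top y),\qquad s'=s+\|x-x'\|_{M_0}^2+\|y-Bx'\|^2
\]
follow $\cE(M_1,k_1)$. The likelihood of $(x,s,y)$ is proportional to the function $f_\theta$ of that experiment, evaluated at $(x',s')$. Hence, as in Theorem~2.1 of \citet{bm},
\begin{equation}\label{eq:incr}
R_{KL}(\theta,\hat p_\pi)=D(M_1,k_1)-D(M_0,k_0).
\end{equation}
The function $Q(l,\mu,\sigma^2)$ in their open problem is the difference between the values of $D(M_t,k_t)$ for $\pi_R$ and for $\pi$. The task is therefore to recognise the derivatives of $D$ as estimation risks.

\section{Link with the estimation problem}\label{sec:link}

\subsection{Choice of losses}

For estimates $a$ of $\mu$ and $b$ of $\sigma^2$, reported together with an error covariance $V$, let
\[
L_\mu=\frac{\|a-\mu\|_H^2}{b}+\frac{\tr(HV)}{b}\Bigl(1-\frac{\sigma^2}{b}\Bigr),\qquad
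L_\sigma=\frac{\sigma^2}{b}-\log\frac{\sigma^2}{b}-1 .
\]
If $b=\sigma^2$, then $L_\mu$ is the invariant quadratic loss. The two quantities arise together when a weak signal is predicted: twice the Kullback--Leibler divergence from $N_\nu(\epsilon B\mu,\sigma^2I_\nu)$ to $N_\nu(\epsilon Ba,\,bI_\nu+\epsilon^2BVB^\top)$ equals $\nu L_\sigma+\epsilon^2L_\mu+O(\epsilon^4)$.

To let $k$ vary continuously, we also estimate the function $g_\theta(v)=e^{-\eta v/2}$ by a positive function $g$, under the loss
\[
L_\gamma=\int_0^\infty\Bigl\{g_\theta(v)\log\frac{g_\theta(v)}{g(v)}-g_\theta(v)+g(v)\Bigr\}\frac{dv}{v}.
\]
This is the loss for L\'evy densities used in the gamma model by \citet{komaki}; see also \citet{jvw}. It equals $L_\sigma$ when $g(v)=e^{-v/(2b)}$.

The Bayes rules for $L_\sigma$ and $L_\gamma$ are the posterior means $\hat\sigma^2$ and $\hat g$ of $\sigma^2$ and $g_\theta$. Let $\hat\mu$ and $\hat V$ be the posterior mean and covariance of $\mu$. We write $R_\mu(M,k)$, $R_\sigma(M,k)$ and $R_\gamma(M,k)$ for the risks at $\theta$ of $(\hat\mu,\hat\sigma^2,\hat V)$, $\hat\sigma^2$ and $\hat g$ under the respective losses. Both the posterior and the risk are computed in $\cE(M,k)$.

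\subsection{Identity for the risk function}

\begin{theorem}\label{th:link}
For every $\theta$, every positive definite $M$, every symmetric $H$ and every $k\ge k_0$,
\begin{align}
\frac{d}{dt}D(M+tH,k)\Big|_{t=0}&=\tfrac12R_\mu(M,k+2),\label{eq:a}\\
D(M,k+2)-D(M,k)&=R_\sigma(M,k+2),\label{eq:b}\\
\frac{\partial}{\partial k}D(M,k)&=\tfrac12R_\gamma(M,k)\qquad(k>k_0).\label{eq:c}
\end{align}
Consequently,
\begin{equation}\label{eq:link}
R_{KL}(\theta,\hat p_\pi)=\frac12\int_0^1\bigl\{R_\mu(M_t,k_t+2)+\nu R_\gamma(M_t,k_t)\bigr\}\,dt,
\end{equation}
and, when $\nu$ is even,
\begin{equation}\label{eq:even}
R_{KL}(\theta,\hat p_\pi)=\frac12\int_0^1R_\mu(M_t,k_0+2)\,dt+\sum_{j=1}^{\nu/2}R_\sigma(M_1,k_0+2j).
\end{equation}
\end{theorem}

\begin{proof}
Passing from $k$ to $k+2$ multiplies $p_\theta$ by $\eta s/k$, and therefore tilts the posterior by $\eta$. In this proof $\hat\mu$, $\hat\sigma^2$ and $\hat V$ refer to $k+2$ degrees of freedom, while $f_\theta$, $F$, $\hat g$ and $\post{\cdot}$ refer to $k$. With $\xi=\eta\,(1,\mu,\|\mu\|_H^2)\in\R^{d+2}$, we thus have
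\begin{equation}\label{eq:tilt}
\post{\xi}=\hat\sigma^{-2}\bigl(1,\ \hat\mu,\ \|\hat\mu\|_H^2+\tr(H\hat V)\bigr).
\end{equation}

To prove \eqref{eq:a}, write $M_t=M+tH$ and use the coordinates $\alpha=s+\|x\|_{M_t}^2$, $\beta=M_tx$ and $t$. In these coordinates
\[
q=\eta\,(\alpha-2\mu^\top\beta+\|\mu\|_M^2+t\|\mu\|_H^2),
\]
so the operator $\nabla=(-2\partial_\alpha,\partial_\beta,-2\partial_t)$ satisfies $\nabla f_\theta=\xi f_\theta$ and $\nabla F=\post{\xi}F$.
For $w=(w_-,w_0,w_+)\in\R\times\R^d\times\R$, define the quadratic form
\[
[w]=w^\top Jw=\|w_0\|_H^2-w_-w_+ ,
\]
with $J$ symmetric, and let $\Box=\nabla^\top J\nabla$. This is a wave operator when $H$ is positive definite. Since $[\xi]=0$ for every $\theta$,
\[
\Box f_\theta=0,\qquad \Box F=0 .
\]
The function $f\log(f/F)$ has second derivatives $1/f$, $-1/F$ and $f/F^2$ in $(f,F)$. The chain rule therefore gives
\[
\Box\{f_\theta\log(f_\theta/F)\}=f_\theta\,[\xi-\post{\xi}].
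\]
Expanding the form with \eqref{eq:tilt}, we find
\[
[\xi-\post{\xi}]=\frac{\eta}{\hat\sigma^2}\bigl\{\|\hat\mu-\mu\|_H^2+\tr(H\hat V)\bigr\}-\frac{\tr(H\hat V)}{\hat\sigma^4}=\eta L_\mu .
\]
By Lemma~\ref{lem:bounds}, the function $\Phi=f_\theta\log(f_\theta/F)$ meets the conditions of Lemma~\ref{lem:parts}. Hence
\[
D(M_{t_1},k)-D(M_{t_0},k)=\frac1{2k}\int_{t_0}^{t_1}E_\theta^k(\eta sL_\mu)\,dt=\frac12\int_{t_0}^{t_1}E_\theta^{k+2}(L_\mu)\,dt .
\]
The integrand is continuous in $(t,k)$ by Lemma~\ref{lem:bounds} and dominated convergence, which proves \eqref{eq:a}.

For \eqref{eq:b}, let $U=\log(f_\theta/F)$, so that $\partial_sU=(\hat\sigma^{-2}-\eta)/2$. Raising $k$ by two adds $-\log(\sigma^2/\hat\sigma^2)$ to $U$. The densities with $k$ and $k+2$ degrees of freedom satisfy $\partial_sp_\theta^{(k+2)}=\eta\{p_\theta^{(k)}-p_\theta^{(k+2)}\}/2$. We integrate by parts, the boundary terms vanishing by Lemma~\ref{lem:bounds}, and obtain
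\[
E_\theta^{k+2}U-E_\theta^kU=2\sigma^2E_\theta^{k+2}(\partial_sU)=E_\theta^{k+2}(\sigma^2/\hat\sigma^2-1).
\]
This proves \eqref{eq:b}.

For \eqref{eq:c}, differentiation under the integral gives
\begin{equation}\label{eq:dk}
2\,\partial_kD=E_\theta\bigl[U\{\log(\eta s/2)-\psi(k/2)\}\bigr]+E_\theta(\log\eta-\post{\log\eta}),
\end{equation}
where $\psi$ is the digamma function. Now $\hat g(v)=F(x,s+v)/F(x,s)$, so that $\log(g_\theta/\hat g)=U(x,s+v)-U(x,s)$. For $0<\epsilon\le1$, a shift of $s$ yields
\[
E_\theta\int_\epsilon^\infty g_\theta\log\frac{g_\theta}{\hat g}\,\frac{dv}v=E_\theta\{Uh_\epsilon(s)\},\qquad
h_\epsilon(s)=\int_\epsilon^\infty\bigl\{(1-v/s)^{k/2-1}1_{(0,s)}(v)-e^{-\eta v/2}\bigr\}\frac{dv}v .
\]
Recall that $\int_0^1\{(1-v)^{c-1}-1\}\,dv/v=\psi(1)-\psi(c)$ and $\int_\epsilon^\infty e^{-v}dv/v=\psi(1)-\log\epsilon+o(1)$. These formulae show that $h_\epsilon(s)\to\log(\eta s/2)-\psi(k/2)$ as $\epsilon\to0$. Treating $s>\epsilon$ and $s\le\epsilon$ separately, they also show that $|h_\epsilon(s)|\le C(1+|\log s|)$. The last expectation therefore tends to the first term of \eqref{eq:dk}.
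By Frullani's formula, $\int_\epsilon^\infty(\hat g-g_\theta)\,dv/v$ tends to $\log\eta-\post{\log\eta}$ and is bounded in modulus by $|\log\eta|+\post{|\log\eta|}$. Its expectation thus tends to the second term. The integrand of $L_\gamma$ is nonnegative, so monotone convergence gives \eqref{eq:c}.

Finally, integrate \eqref{eq:a} and \eqref{eq:c} along $(M_t,k_t)$ over $[\epsilon,1]$ and let $\epsilon\to0$, using the continuity of $D$ and $R_\mu$ and the fact that $R_\gamma\ge0$. With \eqref{eq:incr} this gives \eqref{eq:link}. Moving first $M$ and then $k$ gives \eqref{eq:even}.
\end{proof}

\subsection{Identity for the Bayes risk}

Let $\pi$ be proper. Write $r_{KL}$, $r_\mu$, $r_\sigma$ and $r_\gamma$ for the integrals of the corresponding risks with respect to $\pi$. The integral $I_\pi(M,k)$ of $D(M,k)$ is the information of \citet{lindley}, that is, the mutual information between $\theta$ and $(x,s)$. The next theorem extends to unknown variance the identity of \citet{gsv} and the associated concavity property \citep[see][]{pp}.

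\begin{theorem}\label{th:bayes}
For every proper prior, \eqref{eq:link} and \eqref{eq:even} hold with each $R$ replaced by $r$, and
\begin{equation}\label{eq:mmse}
r_\mu(M,k+2)=E_\pi^{k+2}\bigl(\|\hat\mu-\mu\|_H^2/\hat\sigma^2\bigr).
\end{equation}
The information $I_\pi(M,k)$ is concave in $M$ whenever it is finite. Moreover, $I_\pi(M',k')\ge I_\pi(M,k)$ for all proper priors if and only if $M'\ge M$ and $k'\ge k$.
\end{theorem}

\begin{proof}
We keep the notation of the previous proof. Under $E_\pi^k$ the variable $q$ is $\chi^2_{k+d}$. Hence, locally uniformly in $(M,k)$,
\[
E_\pi^{k+2}(\tr\hat V/\hat\sigma^2)=k^{-1}E_\pi^k\bigl(s\post{\eta}^2\tr\hat V\bigr)\le k^{-1}E_\pi^k\bigl(\post{\eta s}\post{\eta\|x-\mu\|^2}\bigr)\le CE_\pi^k(q^2)<\infty .
\]
With $k+2$ degrees of freedom, the posterior mean of $|L_\mu|$ is at most a constant times $\tr\hat V/\hat\sigma^2$. Fubini's theorem therefore applies to $R_\mu$, while the other risks are nonnegative. The second term of $L_\mu$ has posterior mean zero, which gives \eqref{eq:mmse}.

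It follows from \eqref{eq:a}, \eqref{eq:c} and \eqref{eq:mmse} that $I_\pi$ is nondecreasing in $M$ and in $k$. For the converse, the prior with $\sigma^2=1$ and $\mu\sim N_d(0,aa^\top)$ gives $I_\pi=\frac12\log(1+\|a\|_M^2)$, which forces $M'\ge M$. A prior with $\mu=0$ and two values of $\sigma^2$ gives an information that is free of $M$ and, by \eqref{eq:c}, strictly increasing in $k$. This forces $k'\ge k$.

For concavity, we show that $r_\mu(M_t,k+2)$ is nonincreasing in $t$ for every symmetric $H$. Put $G=\log F$ and $\Phi=F[\nabla G]$. By \eqref{eq:tilt}, $[\nabla G]=-\tr(H\hat V)/\hat\sigma^4$, so
\[
r_\mu(M_t,k+2)=-\frac{c_k}{k}\iint|M_t|^{1/2}s^{k/2}\,\Phi\,dx\,ds .
\]
The matrix $\Sigma=\nabla\nabla^\top G$ is the posterior covariance of $\xi$, and $\Box F=0$ means that $\Box G=-[\nabla G]$. Thus $\Box[\nabla G]=2\tr(J\Sigma J\Sigma)-2(\nabla G)^\top J\,\nabla[\nabla G]$, and
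\[
\Box\Phi=F\,\Box[\nabla G]+2F(\nabla G)^\top J\,\nabla[\nabla G]=2F\tr\{(\Sigma^{1/2}J\Sigma^{1/2})^2\}\ge0 .
\]
In the coordinates $(x,s,t)$, formula \eqref{eq:coords} gives
\[
s[\nabla G]=\|M_t^{-1}s^{1/2}\partial_xG\|_H^2-4(s\partial_sG)(\partial_tG).
\]
By Lemma~\ref{lem:bounds}, $s|\cD\Phi|\le CF\post{(1+q)^4}$ for the operators $\cD$ of order at most two defined in Appendix~\ref{app:A}. Since $E^k_\pi(q^4)<\infty$, Lemma~\ref{lem:parts} applies with $k+2$ in place of $k$ and completes the proof.
\end{proof}

The loss in \eqref{eq:mmse} is studentised. The next result replaces it by the usual invariant quadratic loss.

\begin{corollary}\label{cor:quad}
In the one-sample model, let $r_Q(l)$ be the minimal Bayes risk for the loss $\|a-\mu\|^2/\sigma^2$ in $\cE\{lI_d,(l-1)d\}$, and put $\bar r=\frac12\int_n^{n+1}r_Q(l)\,dl$. For every $d\ge1$, $n\ge2$ and every proper prior,
\[
|r_{KL}-\bar r|\le\Bigl\{\frac{7\bar r}{n(n-1)}\Bigr\}^{1/2}+\frac1{n-1}.
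\]
In particular, $r_{KL}/\bar r\to1$ along any sequence of dimensions, sample sizes and priors for which $n\bar r\to\infty$.
\end{corollary}

\begin{proof}
Let $k=(l-1)d\ge1$, $W=\post{\eta s/k}$ and $\rho=\min_a\post{\eta\|a-\mu\|^2}=\post{\eta}\tr\hat V$. Then $r_Q=E_\pi^k\rho$ and $r_\mu(lI_d,k+2)=E_\pi^k(W\rho)$. Taking $a=x$ and using Jensen's inequality, we get
\[
E_\pi^k\rho^2\le d(d+2)/l^2\le3d^2/l^2,\qquad E_\pi^k(W-1)^4\le12(k+4)/k^3\le60/k^2 .
\]
Two applications of the Cauchy--Schwarz inequality give $(r_\mu-r_Q)^2\le14\,r_Q/\{l(l-1)\}$. A third, in $l$, gives the first term of the bound.

The Bayes risk $r_\gamma$ is at most the constant risk of the estimator derived from $\pi_R$. For that prior, $D=\frac12\log|M|+\frac k2\psi(\frac k2)-\log\Gamma(\frac k2)-\frac k2$ plus a term free of $(M,k)$. By \eqref{eq:c}, $0\le r_\gamma\le\frac k2\psi'(\frac k2)-1\le2/k$, which gives the second term.
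\end{proof}

\subsection{Necessity of a signed term}

One might hope that other losses would remove the signed term from the risk function as well. They cannot, even on arbitrary action spaces.

We need a formula for the likelihood ratios $\Lambda_\theta=p_\theta/p_{\theta_0}$ at $\theta_0=(0,1)$. If $\zeta_i=\sigma_i^2-1\in(-1,1)$ and $z=\zeta_1\zeta_2$, then Gaussian and gamma integration give
\begin{equation}\label{eq:K}
K(\theta_1,\theta_2)=E_{\theta_0}(\Lambda_{\theta_1}\Lambda_{\theta_2})
=(1-z)^{-(k+d)/2}\exp\Bigl\{\frac{2\mu_1^\top M\mu_2+\zeta_1\|\mu_2\|_M^2+\zeta_2\|\mu_1\|_M^2}{2(1-z)}\Bigr\}.
\end{equation}

\begin{theorem}\label{th:nogo}
Let $H\neq0$ and $0<t<1$. There do not exist a real function $c(\theta)$, finitely many losses $L_h(\theta,a)\ge0$ and numbers $k^{(h)}>0$ such that
\[
\frac d{dt}D(M_t,k_t)=c(\theta)+\sum_hE_\theta^{k^{(h)}}L_h(\theta,\delta_{h,\pi})
\]
for all $\theta$ and all finitely supported priors, where $\delta_{h,\pi}$ minimises the posterior expectation of $L_h$ in $\cE(M_t,k^{(h)})$.
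\end{theorem}

\begin{proof}
Suppose that they exist. Choose $e$ with $\|e\|_H^2=1$, and let $\theta_0,\dots,\theta_3$ be $(0,1)$, $(e,1)$, $(-e,1)$ and $(0,3/2)$. Give these points prior weights proportional to $\omega_0=1$ and $\omega=(\omega_1,\omega_2,\omega_3)\in(0,\infty)^3$. Let $\Psi(\omega)=-\sum_i\omega_i\,dD/dt$, where the $i$th term is evaluated at $\theta_i$. By hypothesis, $\Psi$ differs by an affine function from
\[
\sum_hE_{\theta_0}^{k^{(h)}}W_h(\omega_1\Lambda_1,\omega_2\Lambda_2,\omega_3\Lambda_3),\qquad W_h(\omega)=-\inf_a\sum_{i=0}^3\omega_iL_h(\theta_i,a),
\]
where $\Lambda_i=\Lambda_{\theta_i}$. Each $W_h$ is convex. It has at most linear growth, because the risks are finite and so some action has finite loss at all four points.

On the other hand, the definition of $D$ gives the Hessian
\[
\Psi_{ij}(\omega)=\frac d{dt}\iint\frac{p_{\theta_i}p_{\theta_j}}{\sum_r\omega_rp_{\theta_r}}\,dx\,ds\qquad(1\le i,j\le3).
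\]
The $t$-derivative of the integrand is at most $C\ell\,p_{\theta_i}p_{\theta_j}/p_{\theta_0}$ in modulus, with $\ell$ as in Appendix~\ref{app:A}. So $\Psi_{ij}$ is bounded, and as $\omega\to0$ it tends to $\dot K_{ij}$, the derivative of $K(\theta_i,\theta_j)$ along $(M_t,k_t)$.

Let $\Gamma_h(dv)$ be the measure $\{\operatorname{Hess}W_h\}(e^v)\,dv$, understood in the sense of distributions. Its values are positive semidefinite matrices. Equating the two Hessians gives
\[
\int\varphi(v)\Psi_{ij}(e^v)\,dv=\sum_h\int E_{\theta_0}^{k^{(h)}}\{\Lambda_i\Lambda_j\,\varphi(v-\log\Lambda)\}\,\Gamma_{h,ij}(dv)
\]
for test functions $\varphi$. The equality extends to continuous probability densities $\varphi$, by monotone convergence when $i=j$ and then by dominated convergence when $i\ne j$.

Take $\varphi(v)\propto\exp\{-\epsilon\|v+\epsilon^{-2}(1,1,1)\|\}$ and let $\epsilon\to0$. The left side tends to $\dot K_{ij}$. Since $|\varphi(v-v')/\varphi(v)-1|\le e^{\epsilon\|v'\|}-1$, the expectation on the right equals $K_{ij}^{(h)}\varphi(v)\{1+O(\epsilon)\}$ uniformly in $v$, where $K^{(h)}$ is \eqref{eq:K} with $k=k^{(h)}$. The diagonal equations show that the positive semidefinite matrices $\int\varphi\,d\Gamma_h$ stay bounded. Their limits $G_h$ along a subsequence satisfy $\dot K_{ij}=\sum_hK_{ij}^{(h)}G_{h,ij}$.

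Unless $i=j=3$, the kernel \eqref{eq:K} is free of $k$. Hence $G=\sum_hG_h$ has entries $G_{11}=G_{22}=-G_{12}=1$ and $G_{13}=G_{23}=1/4$. The vector $v=(1,1,0)^\top$ then satisfies $v^\top Gv=0$ and $Gv\neq0$, which is impossible for a positive semidefinite matrix.
\end{proof}

\section{Comparison of linear models}\label{sec:order}

\subsection{A sharp condition}

Since $L_\mu$ is signed, it is not clear that the integrand of \eqref{eq:link} favours the estimators computed from the correct prior. It will do so if the divergence between two marginal densities grows with $t$. In the terminology of \citet{km}, we must decide when one linear model is less noisy than another. Below, primes refer to $\cE(M',k')$ and $\KL(p,\tilde p)=\int p\log(p/\tilde p)$.

\begin{theorem}\label{th:order}
Let $k\ge2$. The following statements are equivalent.
\begin{itemize}
\item[(i)] $\KL(m'_{\pi_1},m'_{\pi_2})\ge\KL(m_{\pi_1},m_{\pi_2})$ for all proper priors $\pi_1$ and $\pi_2$.
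\item[(ii)] For every statistic $T$ of $\cE(M,k)$ with finite variance under all $\theta$, there is a statistic $T'$ of $\cE(M',k')$ with the same mean and no larger variance under all $\theta$.
\item[(iii)] $M'\ge M$ and $k'-k\ge\tr\{(M'-M)(M'+M)^{-1}\}$.
\end{itemize}
\end{theorem}

The restriction of (ii) to quadratic forms was characterised by \citet{stepniak}. Quadratic forms already detect the threshold, as Section~\ref{sec:ex} illustrates, so we claim no novelty for the threshold itself. The content of the theorem is that it suffices for all statistics and all priors. The proof uses the Hilbert space view of unbiased estimation due to \citet{barankin}, and the passage through the chi-square divergence follows \citet{mp}.

\begin{proof}
Assume (iii). Fix $\theta_0$, and let $\Theta_0=\{\theta:\sigma^2<2\sigma_0^2\}$. By Lemma~\ref{lem:kernel} and location-scale equivariance, the likelihood ratios at $\theta_0$ satisfy
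\[
E_{\theta_0}\Bigl(\sum_ic_i\Lambda_{\theta_i}\Bigr)^2\le E'_{\theta_0}\Bigl(\sum_ic_i\Lambda'_{\theta_i}\Bigr)^2
\]
for all finite families of points $\theta_i\in\Theta_0$ and real numbers $c_i$. The linear functional $\sum c_i\Lambda'_{\theta_i}\mapsto\sum c_iE_{\theta_i}T$ is thus well defined, with squared norm at most $E_{\theta_0}T^2$. By the Riesz representation theorem, there is a statistic $T'$ with $E'_\theta T'=E_\theta T$ on $\Theta_0$ and $E'_{\theta_0}T'^2\le E_{\theta_0}T^2$.
For two choices of $\theta_0$, the sets $\Theta_0$ share a nonempty open set, on which the exponential family $\cE(M',k')$ is complete. So $T'$ does not depend on $\theta_0$, up to null sets, and (ii) holds.

Assume (ii). We have
\[
\int m_{\pi_1}^2/m_{\pi_2}=\sup_T\,(2E_{\pi_1}T-E_{\pi_2}T^2),
\]
where the supremum is over bounded statistics. For each such $T$, the bracket is at most $2E'_{\pi_1}T'-E'_{\pi_2}T'^2\le\int(m'_{\pi_1})^2/m'_{\pi_2}$. Hence the chi-square divergence between two marginals is no smaller in $\cE(M',k')$. Statement (i) follows from the elementary identity
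\[
\KL(p,\tilde p)=\int_0^1\chi^2\{p,(1-v)p+v\tilde p\}\,\frac{dv}v,\qquad \chi^2(p,\tilde p)=\int\frac{(p-\tilde p)^2}{\tilde p},
\]
because a mixture of marginals is a marginal.

Assume (i). Point masses at $(a,1)$ and $(0,1)$ give $\|a\|_{M'}^2\ge\|a\|_M^2$. After a linear change of $\mu$, which leaves the trace in (iii) unchanged, we may suppose that $M'=I_d$ and $M=\operatorname{diag}(\lambda_i)$ with $0<\lambda_i\le1$. For $0<\epsilon<\tau$, take the priors
\[
\pi_1:\ \sigma^2=1+\epsilon,\ \ \mu\sim N_d\bigl[0,\operatorname{diag}\{\tau-\epsilon/(1+\lambda_i)\}\bigr],\qquad
\pi_2:\ \sigma^2=1,\ \ \mu\sim N_d(0,\tau I_d).
\]
The marginals are products of centred normal laws and a scaled chi-square law. A variance ratio $1+\delta$ contributes $\delta^2/4+O(\delta^3)$ to the divergence for each degree of freedom. Divide (i) by $\epsilon^2/4$, let $\epsilon\to0$, and then let $\tau\to0$. This gives
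\[
k'+\sum_i\frac{\lambda_i^2}{(1+\lambda_i)^2}\ge k+\sum_i\frac1{(1+\lambda_i)^2},
\]
that is, $k'-k\ge\sum_i(1-\lambda_i)/(1+\lambda_i)$, which is (iii).
\end{proof}

\subsection{Optimality of the Bayes estimators}

Write $R_t(\theta,\pi)=R_\mu(M_t,k_t+2)+\nu R_\gamma(M_t,k_t)$ for the integrand of \eqref{eq:link}.

\begin{corollary}\label{cor:proper}
Let $0<t<1$, $k_t\ge2$ and $\tr(HM_t^{-1})\le2\nu$. For every compactly supported proper prior $\pi_1$ and every prior $\pi_2$ satisfying \eqref{eq:T},
\[
\int R_t(\theta,\pi_1)\,\pi_1(d\theta)\le\int R_t(\theta,\pi_2)\,\pi_1(d\theta).
\]
In the one-sample model the conditions hold for all $t$, unless $d=1$ and $n=2$.
\end{corollary}

\begin{proof}
The bounds in Lemma~\ref{lem:bounds} are locally uniform in $\theta$. By Theorem~\ref{th:link}, the right side minus the left side is thus twice the $t$-derivative of $\int m_{\pi_1}\log(m_{\pi_1}/m_{\pi_2})$. For $h>0$ we have $\tr\{hH(2M_t+hH)^{-1}\}\le h\nu$. By Theorem~\ref{th:order}, the integral is therefore no smaller at $t+h$ than at $t$ when $\pi_2$ has finite mass. The same holds in general, by restricting $\pi_2$ to increasing compact sets and using monotone convergence.
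\end{proof}

\section{Examples}\label{sec:ex}

Three cases with closed forms illustrate the results. First take the prior $\pi_R$. In $\cE(M,k+2)$ it gives $\hat\mu=x$, $\hat\sigma^2=s/k$ and $\hat V=\hat\sigma^2M^{-1}$. Hence $R_\mu=\tr(HM^{-1})$ and $R_\sigma=\psi(k/2+1)-\log(k/2)$. For the one-sample model with $d=2$, formula \eqref{eq:even} gives
\[
R_{KL}(\theta,\hat p_R)=\log(1+1/n)+\psi(n)-\log(n-1),
\]
in agreement with direct integration of the Student density.

Next let $d=1$ and $M=H=1$, with the prior $\sigma^2=v$, $\mu\sim N(0,\tau)$. At $\theta=(0,1)$, both sides of \eqref{eq:a} equal
\[
\frac{\tau(v+\tau-1)}{2(v+\tau)^2}.
\]
This is negative when $v+\tau<1$. If the prior understates the variance, a more precise measurement can thus bring the marginal closer to the true density. This never happens when the variance is known.

Finally let $d=2$ and $k\ge2$, and compare $\cE(I_2,k)$ with $\cE(cI_2,k+1)$ for $c>1$. Condition \eqref{eq:ht} always fails, and Lindley's information never decreases. Theorem~\ref{th:order} says that every unbiased estimator can be matched or improved exactly when $c\le3$. To see the failure beyond that value, put $\kappa=(c-1)/(c+1)$ and
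\[
T=s+\frac{c}{c+1}\|x\|^2,\qquad T'=\frac{k+2\kappa}{k+1}\,s'+\frac c{c+1}\|x'\|^2 .
\]
Then $T'$ is the only statistic of the second experiment with the same mean as $T$. At $\theta=(0,1)$,
\[
\operatorname{var}(T')-\operatorname{var}(T)=\frac{2(k+2\kappa)(2\kappa-1)}{k+1},
\]
which is positive exactly when $c>3$.

\section{Discussion}

With known variance, the usual ways of comparing linear models all reduce to $M'\ge M$. With unknown variance, each of them also requires a lower bound on $k'-k$, and the bounds differ:
\begin{center}
\begin{tabular}{lll}
Criterion & Bound on $k'-k$ & Source\\ \hline
All decision problems & $\operatorname{rank}(M'-M)$ & \citet{ht}\\
Divergence between marginals, $k\ge2$ & $\tr\{(M'-M)(M'+M)^{-1}\}$ & Theorem~\ref{th:order}\\
Lindley's information & $0$ & Theorem~\ref{th:bayes}
\end{tabular}
\end{center}
The first line explains why the usual proofs of \eqref{eq:known} do not extend. The other two explain why a link nevertheless survives. Theorem~\ref{th:bayes} also shows that, for a fixed number of runs and any prior, Bayesian design under Lindley's criterion maximises a concave function of the information matrix. The monotonicity in that theorem was suggested by a geometric analogue, the theorem of \citet{csikos} that a union of balls of unequal radii does not lose volume when the centres move apart continuously.

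Two questions remain. Condition (iii) of Theorem~\ref{th:order} is necessary for all $k>0$, but we have proved sufficiency only for $k\ge2$. Also, \eqref{eq:link} transfers domination from estimation to prediction only when the mean is assessed by $L_\mu$. We have not determined for which priors minimaxity under the invariant quadratic loss and under $L_\sigma$ implies minimaxity of $\hat p_\pi$.

\appendix

\section{Lemmas used in the proofs of Section~\ref{sec:link}}\label{app:A}

Let $\ell=1+\|x\|^2+s+|\log s|$ and $M_t=M+tH$. An operator $\cD$ of order $j$ is a product of $j$ factors taken from $\partial_t$, $s\partial_s$ and $s^{1/2}\partial_{x_i}$, in the coordinates $(x,s,t)$. Constants are uniform when $\theta$, $t$, $M_t$ and $k\ge k_0$ stay in compact sets.

\begin{lemma}\label{lem:bounds}
The function $F$ is positive and smooth in $(x,s,t)$. It satisfies $|\log F|\le C\ell$ and $\post{q^j}\le C_j\ell^j$. For $\cD$ of order $j\ge1$,
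\[
|\cD\log f_\theta|\le Cq,\qquad|\cD f_\theta|\le C(1+q)^jf_\theta,\qquad|\cD F|/F+|\cD\log F|\le C\post{(1+q)^j}.
\]
If $k$ stays away from $k_0$, then also $\post{|\log\eta|}\le C\ell$. Consequently $D$ is finite and continuous for $k\ge k_0$, and it is continuously differentiable, under the integral sign, for $k>k_0$.
\end{lemma}

\begin{proof}
Restricting $\pi$ to a compact set of positive mass gives $\log F\ge-C\ell$. Next,
\[
1+\eta+\eta\|\mu\|^2\le C\{1+(1+\|x\|^2)/s\}(1+q).
\]
Thus $(1+q)^jf_\theta$ is at most the integrand of \eqref{eq:T} times $C_j\{1+(1+\|x\|^2)/s\}^{N'}$, for any $N'\ge N+(k-k_0)/2$. This gives $\log F\le C\ell$ and justifies differentiation under $\pi$.

The bounds on $F$ give $\post{e^{q/4}}=F(x,s/2;M_t/2)/F(x,s;M_t)\le e^{C\ell}$. The posterior probability of $q>4C\ell+v$ is therefore at most $e^{-v/4}$, whence $\post{q^j}\le C_j\ell^j$. Similarly $\post{\eta^{\pm\epsilon}}$ is a ratio of values of $F$ at $k\pm2\epsilon$ and $k$, so Jensen's inequality bounds $\post{|\log\eta|}$.

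Each $\cD q$ is a linear combination, with coefficients polynomial in $t$, of $\eta s$, $\eta s^{1/2}(x-\mu)_i$ and $\eta(x-\mu)_i(x-\mu)_r$. Hence $|\cD q|\le Cq$. The derivative bounds follow from the chain rule and H\"older's inequality. The last assertion follows by dominated convergence, since $q\le C\ell$ for fixed $\theta$.
\end{proof}

\begin{lemma}\label{lem:parts}
Let $k>0$, and let $\Phi(x,s,t)$ be smooth. Suppose that $s^{k/2-1}\cD\Phi$ is integrable on $\R^d\times(0,\infty)\times[t_0,t_1]$ for every $\cD$ of order $0$, $1$ or $2$. Then
\[
\Bigl[\iint|M_t|^{1/2}s^{k/2-1}\Phi\,dx\,ds\Bigr]_{t=t_0}^{t=t_1}=\frac1{2k}\int_{t_0}^{t_1}\!\!\iint|M_t|^{1/2}s^{k/2}\,\Box\Phi\,dx\,ds\,dt .
\]
\end{lemma}

\begin{proof}
The change from $(\alpha,\beta,t)$ to $(x,s,t)$ gives
\begin{equation}\label{eq:coords}
\partial_\alpha=\partial_s,\qquad\partial_\beta=M_t^{-1}\partial_x-2x\,\partial_s,\qquad
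\partial_t|_{\alpha,\beta}=\partial_t-(M_t^{-1}Hx)^\top\partial_x+\|x\|_H^2\,\partial_s .
\end{equation}
Substituting in $\Box=\partial_\beta^\top H\partial_\beta-4\,\partial_\alpha\,\partial_t|_{\alpha,\beta}$, we obtain
\[
\Box\Phi=\partial_x^\top M_t^{-1}HM_t^{-1}\partial_x\Phi-4\,\partial_s\Psi,\qquad\Psi=\partial_t\Phi+\tfrac12\tr(M_t^{-1}H)\,\Phi .
\]
If a function on the line and its derivative are both integrable, then the derivative has integral zero. Applied in each $x_i$, this removes the first term of $\Box\Phi$. Applied to $s^{k/2}\Psi$ in the variable $\log s$, it gives
\[
-4\int s^{k/2}\partial_s\Psi\,ds=2k\int s^{k/2-1}\Psi\,ds .
\]
It remains to note that $|M_t|^{1/2}\Psi=\partial_t(|M_t|^{1/2}\Phi)$.
\end{proof}

\section{Lemmas used in the proof of Theorem~\ref{th:order}}

In Lemmas~\ref{lem:thin} and~\ref{lem:one}, $0<\lambda\le1$ and $\kappa=(1-\lambda)/(1+\lambda)$.

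\begin{lemma}\label{lem:thin}
Let $j\ge1$, let $a_0,\dots,a_j$ be real, and put $b_r=\sum_{i=0}^rP_{ri}a_i$, where $P_{ri}=\binom ri\lambda^i(1-\lambda)^{r-i}$. Then
\[
\sum_{r=1}^j\frac{b_r^2}r\le\sum_{r=1}^j\frac{a_r^2+\kappa a_0^2}r .
\]
\end{lemma}

\begin{proof}
We use Schur's test with the positive weights $1-i\delta$, where $\delta=1/\{j(1+\lambda)\}$. By the Cauchy--Schwarz inequality,
\[
b_r^2\le(1-r\lambda\delta)\sum_{i=0}^rP_{ri}\frac{a_i^2}{1-i\delta}.
\]
Divide by $r$, sum over $1\le r\le j$, and collect the coefficient of each $a_i^2$.

Let $i\ge1$. Then $iP_{ri}/r=\Pr(Z=r)$, where $Z$ is the time of the $i$th success in Bernoulli trials with success probability $\lambda$. The coefficient of $a_i^2$ is thus
\[
\frac{E\{(1-\lambda\delta Z)1_{Z\le j}\}}{i(1-i\delta)} .
\]
We have $E(1-\lambda\delta Z)=1-i\delta$. On the event $Z>j$, at most $i$ successes remain to be waited for, so the conditional mean of $Z$ is at most $j+i/\lambda\le1/(\lambda\delta)$. Hence $E\{(1-\lambda\delta Z)1_{Z>j}\}\ge0$, and the coefficient is at most $1/i$.

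With $v=1-\lambda$, the coefficient of $a_0^2$ is
\[
\sum_{r=1}^j\frac{v^r}r-\delta v(1-v^j)=\kappa\Bigl\{2-\frac1j+\sum_{r=1}^{j-1}\Bigl(\frac2{r+1}-\frac1r\Bigr)v^r\Bigr\}.
\]
The polynomial in braces has nonnegative coefficients. It is therefore at most its value at $v=1$, which is $\sum_{r=1}^j1/r$.
\end{proof}

\begin{lemma}\label{lem:one}
Let $K_\lambda$ be the kernel \eqref{eq:K} with $d=1$, $M=\lambda$ and $k=0$. Then
\[
\{(1-z)^{-\kappa/2}K_1-K_\lambda\}/(1-z)
\]
is a positive semidefinite kernel on $\{\theta:\sigma^2<2\}$.
\end{lemma}

\begin{proof}
We first work with formal power series in $(\zeta_1,u_1)$ and $(\zeta_2,u_2)$. Call such a series positive if it is a sum of terms $P(\zeta_1,u_1)P(\zeta_2,u_2)$, with $P$ a real homogeneous polynomial and finitely many terms in each degree. Positivity is preserved by sums, products, averages and exponentials. Put $w=\lambda u+(1-\lambda)\zeta$, and define the positive series
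\[
S'=-\kappa\log(1-z)-\log(1-u_1u_2),\qquad S=-\log(1-w_1w_2).
\]
The part of $(S'-S)/(1-z)$ that has degree $j$ in each pair of variables is
\[
\sum_{r=1}^j\frac1r\bigl\{\kappa z^j+z^{j-r}(u_1u_2)^r-z^{j-r}(w_1w_2)^r\bigr\}.
\]
Since $\zeta^{j-r}w^r=\sum_iP_{ri}\,\zeta^{j-i}u^i$, Lemma~\ref{lem:thin} shows that $(S'-S)/(1-z)$ is positive. Hence so is
\[
S_e=\frac{e^{S'/2}-e^{S/2}}{1-z}=\frac{S'-S}{2(1-z)}\int_0^1e^{\{vS'+(1-v)S\}/2}\,dv .
\]
Next,
\[
(1-w_1w_2)-\lambda(1-u_1u_2)=(1-\lambda)\{1-z+\lambda(u_1-\zeta_1)(u_2-\zeta_2)\}.
\]
This shows that the following series is also positive:
\begin{align*}
S_o&=\frac1{1-z}\Bigl(\frac{e^{S'/2}}{1-u_1u_2}-\frac{\lambda e^{S/2}}{1-w_1w_2}\Bigr)\\
&=\frac{S_e}{1-u_1u_2}+\frac{(1-\lambda)e^{S/2}}{(1-u_1u_2)(1-w_1w_2)}\Bigl\{1+\frac{\lambda(u_1-\zeta_1)(u_2-\zeta_2)}{1-z}\Bigr\}.
\end{align*}

We now return to the kernels. Define polynomials $e_r$ and $o_r$ in $(\mu,\zeta)$ by
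\[
\exp(\mu v+\zeta v^2/2)=\sum_{r\ge0}(e_r+v\,o_r)\frac{(v^2/2)^r}{r!}.
\]
The left side is the mean of the Hermite generating function $\exp(vX-v^2/2)$ for $X\sim N(\mu,1+\zeta)$. By Parseval's identity in the Hermite basis,
\[
K_1(\theta_1,\theta_2)=\sum_{r\ge0}\frac{(1/2)_r}{r!}\,e_r(\theta_1)e_r(\theta_2)+\sum_{r\ge0}\frac{(3/2)_r}{r!}\,o_r(\theta_1)o_r(\theta_2),
\]
where $(c)_r/r!$ is the coefficient of $v^r$ in $(1-v)^{-c}$.

The kernel $K_\lambda$ is obtained by replacing $\mu$ by $\lambda^{1/2}\mu$. In the generating function, this amounts to replacing $v$ by $\lambda^{1/2}v$ and multiplying by $\exp\{(1-\lambda)\zeta v^2/2\}$. So $e_r$ becomes $\sum_iP_{ri}\zeta^{r-i}e_i$, and $o_r$ becomes $\lambda^{1/2}\sum_iP_{ri}\zeta^{r-i}o_i$. These two sums are the results of replacing each $u^i$ in $w^r$ by $e_i$ and by $o_i$.

The kernel in the statement is therefore the sum of two kernels. One is obtained from $S_e$ by the linear substitution $u^i\mapsto e_i$ $(i\ge0)$ in both pairs of variables, and the other from $S_o$ by $u^i\mapsto o_i$. All the series converge absolutely, by the Cauchy--Schwarz inequality and $|z|<1$, so they may be summed degree by degree. A linear substitution turns a positive series into a sum of kernels of the form $h(\theta_1)h(\theta_2)$, which proves the lemma.
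\end{proof}

\begin{lemma}\label{lem:kernel}
Let $k\ge2$ and assume condition (iii) of Theorem~\ref{th:order}. Let $K$ and $K'$ be the kernels \eqref{eq:K} of $\cE(M,k)$ and $\cE(M',k')$. Then $K'-K$ is positive semidefinite on $\{\theta:\sigma^2<2\}$.
\end{lemma}

\begin{proof}
We may suppose that $M'=I_d$ and $M=\operatorname{diag}(\lambda_i)$. With $\kappa_i=(1-\lambda_i)/(1+\lambda_i)$, condition (iii) reads $k'\ge k+\sum_i\kappa_i$. Let $G_i=K_{\lambda_i}$ and $G_i'=(1-z)^{-\kappa_i/2}K_1$, both acting on $\sigma^2$ and the $i$th coordinate of $\mu$.

Products of positive semidefinite kernels are positive semidefinite, and so is $(1-z)^{-c}-1$ for $c\ge0$. Hence $K'-(1-z)^{-k/2}\prod_iG_i'$ is positive semidefinite. Finally,
\[
(1-z)^{-k/2}\prod_iG_i'-K=(1-z)^{1-k/2}\sum_{i=1}^d\frac{G_i'-G_i}{1-z}\prod_{r<i}G_r\prod_{r>i}G_r',
\]
which is positive semidefinite by Lemma~\ref{lem:one}, because $k\ge2$.
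\end{proof}

\end{document}
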